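# ADHM sheaves and stable pairs: a short proof of Diaconescu's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconescu proved that the moduli space of stable ADHM sheaves on a curve is virtually smooth. For trivial framing he identified it, together with its obstruction theory, with a moduli space of Pandharipande–Thomas stable pairs. We give short, self-contained proofs of both theorems. The comparison rests on one equality of three-term complexes, applied on the square of the moduli space.

## 1. Statement

Schemes are of finite type over $\mathbb C$, and pullbacks along projections are omitted from the notation. Fix a smooth connected projective curve $X$ of genus $g$, a rank two bundle $V$ on $X$ with $L=\Lambda^2V$, and a vector bundle $W$ on $X$. Write $p:X\times S\to S$ for the projection. We write formulas in a local frame $x_1,x_2$ of $V$, with frame $x_1\wedge x_2$ of $L$; they do not depend on this choice.

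Let $T$ be any torus acting linearly on $V$ and $W$. The setting of [D] is $V=M_1\oplus M_2$ and $W=E_\infty$, with $T$ scaling direct summands.

**ADHM sheaves.** An *ADHM sheaf* $\mathcal E$ over $S$ is a vector bundle $E$ on $X\times S$ with maps
$$\Phi:E\otimes V\to E,\qquad \phi:E\otimes L\to W,\qquad \psi:W\to E$$
such that
$$[\Phi_1,\Phi_2]+\psi\phi=0.\tag{1}$$
Isomorphisms are required to be the identity on $W$. We call $\mathcal E$ *stable* if the image of $\psi$ generates $E$ under $\Phi_1,\Phi_2$ at the generic point of every fibre $X_s$. This is the notion of [D, §2], since saturated subsheaves correspond to subspaces of the generic fibre. Let $M=M(r,e)$ be the moduli space of stable ADHM sheaves of rank $r\ge1$ and degree $e$.

Two ADHM sheaves define a complex $\mathcal C(\mathcal E,\mathcal E')$ with terms
$$\begin{aligned}
\mathcal C^0&=\mathcal Hom(E,E'),\\
\mathcal C^1&=\mathcal Hom(E\otimes V,E')\oplus\mathcal Hom(E\otimes L,W)\oplus\mathcal Hom(W,E'),\\
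\mathcal C^2&=\mathcal Hom(E\otimes L,E')
\end{aligned}$$
and differentials
$$\begin{aligned}
d\alpha&=(\Phi'\alpha-\alpha\Phi,\ \phi'\alpha,\ -\alpha\psi),\\
d(\beta,\gamma,\delta)&=\beta_1\Phi_2-\Phi_2'\beta_1-\beta_2\Phi_1+\Phi_1'\beta_2+\psi'\gamma+\delta\phi .
\end{aligned}\tag{2}$$

**Admissible pairs.** Let $\pi:Y=\operatorname{Proj}\operatorname{Sym}(\mathcal O\oplus V)\to X$, and let $D$ be the divisor at infinity. Then $Y\setminus D=\operatorname{Spec}\operatorname{Sym}V$, and $x_1,x_2$ are fibre coordinates with simple poles along $D$.

A *stable pair* [PT] is a map $\rho:\mathcal O_Y\to Q$ with $Q$ pure of dimension one and with cokernel of finite length. It is *admissible* if the support of $Q$ misses $D$ (see §6 on this definition). In families, $Q$ is flat over the base. Let $P=P(r,n)$ be the moduli space of admissible pairs with $\chi(Q)=n$ and with class $r$ times the zero section. Write $I=[\mathcal O\to Q]$, in degrees $0,1$.

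Using the universal families, put
$$\mathbb E_M=\big(Rp_*\,\mathcal C(\mathcal E,\mathcal E)\big)^\vee[-1],\qquad
\mathbb E_P=\big(Rp_*R\pi_*R\mathcal Hom(I,I)_0\big)^\vee[-1],$$
where the subscript $0$ denotes the trace-free part. Atiyah classes (§2) map these complexes to the truncated cotangent complexes $\mathbb L_M$ and $\mathbb L_P$. The second map is the standard obstruction theory of stable pairs.

**Theorem A** (cf. [D, Theorem 1.3]). *For every $W$, the space $M$ is a quasi-projective scheme, and $\mathbb E_M\to\mathbb L_M$ is a $T$-equivariant perfect obstruction theory. That is, $\mathbb E_M$ is isomorphic to a complex of equivariant vector bundles in degrees $-1,0$, and the map is bijective on $h^0$ and surjective on $h^{-1}$.*

**Theorem B** (cf. [D, Theorem 1.9]). *Let $W=\mathcal O_X$. Then $Q\mapsto\pi_*Q$ defines a $T$-equivariant isomorphism*
$$P(r,n)\cong M\big(r,\,n+r(g-1)\big),$$
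*and there is a $T$-equivariant isomorphism $\mathbb E_P\cong\mathbb E_M$ commuting with the maps to $\mathbb L_P\cong\mathbb L_M$.*

### Previous proofs

Diaconescu obtains $M$ from Schmitt's geometric invariant theory [S] and develops its deformation theory chart by chart. He proves the comparison through the relative Beilinson spectral sequence, an analysis of the resulting monads, and a series of Ext computations [D, §§4–7].

Quasimap theory [CKM] gives another route to virtual smoothness, through the cotangent complex of a quotient stack. Kim [K] carries this out for $M_1\otimes M_2\cong\omega_X$ and trivial framing bundles.

The comparison with stable pairs appears as Exercise 4.3.22 in [O]. Liu [L] proves a version for $A_{m-1}\times\mathbb C$ using the derived McKay equivalence. Nesterov [Ne] proves one for products of a projective surface and a curve, using derived stacks. Diaconescu and Piazzalunga [DP] prove a fourfold analogue using Beilinson's theorem and derived stacks. I know of no proof of Theorem B for arbitrary $(X,M_1,M_2)$ other than the one in [D].

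### What is new

The contribution is the proof, which has three parts.

1. With the right twist of the Koszul resolution $B$ of $I$, there is an *equality* of complexes $\pi_*\mathcal Hom(B,I'(-D))=\mathcal C(\mathcal E,\mathcal E')$.
2. On $M\times M$, both Atiyah classes then come from the same Čech cocycle.
3. Theorem A follows from a Quot scheme and one explicit construction of lifts.

No Beilinson theorem, geometric invariant theory, stacks or derived geometry are used. The statements are also slightly stronger than those of [D]: the bundle $V$ need not split, and the obstruction theories are identified as global morphisms in the derived category. Section 6 recovers the original formulation.

Several ingredients are borrowed. The complex (2), the use of a monad, and the twist by $-D$ come from [D]. Lemma 1 is a variant of Nakajima's trace argument [Na, Chapter 2]. Proposition 2 is the usual spectral correspondence, as in [BNR]. The description of extensions in §5 is in the spirit of [GK] and [D], and the lifting argument adapts the classical one for modules [I, Chapter IV].

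## 2. Atiyah classes

**Difference classes.** Let $S_0\subset S$ be a closed subscheme with ideal $\mathfrak m$.

Suppose two perfect complexes $I,I'$ on $Y\times S$ are identified over $S_0$. The identification is an element of $\operatorname{Hom}(I,I'\otimes^{\mathbf L}\mathcal O_{S_0})$. Its coboundary is the *difference class*
$$\xi(I,I')\in\operatorname{Ext}^1(I,I'\otimes^{\mathbf L}\mathfrak m).$$

Suppose instead that two ADHM sheaves $\mathcal E,\mathcal E'$ are identified over $S_0$. On an open cover of $X\times S$, extend the identification to maps $\tau_\mu:E\to E'$. The failure of a map $\tau$ to be a morphism of ADHM sheaves is
$$c(\tau)=(\Phi'\tau-\tau\Phi,\ \phi'\tau-\phi,\ \psi'-\tau\psi)=d\tau+(0,-\phi,\psi').$$
By (2), $dc(\tau)=0$. So $(\tau_\nu-\tau_\mu,\ c(\tau_\mu))$ is a Čech cocycle, and it vanishes over $S_0$. Other choices of the $\tau_\mu$ change it by a coboundary. Its class is the *difference class*
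$$\xi(\mathcal E,\mathcal E')\in\mathbb H^1\big(X\times S,\ \mathcal C(\mathcal E,\mathcal E')\otimes\mathfrak m\big).$$

**The diagonal.** For a separated scheme $Z$, let $\mathfrak d_Z$ be the ideal of the diagonal in $Z\times Z$. For a function $f$, put $\hat f=1\otimes f-f\otimes1\in\mathfrak d_Z$. A closed embedding $Z\subset Z'$ with ideal $N$ gives a natural exact sequence [HT, Lemma 2.2]
$$0\to N/N^2\xrightarrow{\,f\mapsto\hat f\,}\mathfrak d_{Z'}|_{Z\times Z}\to\mathfrak d_Z\to0.\tag{3}$$

Embed $M$ equivariantly in a smooth scheme $A$, with ideal $J$; this is possible by Step 1 of §5. By definition, $\mathbb L_M=[J/J^2\to\Omega_A|_M]$. Sequence (3) and the projection $\mathfrak d_A\to\Omega_A$ give a morphism in the derived category
$$\lambda:\ \mathfrak d_M\ \xleftarrow{\ \sim\ }\ \big[J/J^2\to\mathfrak d_A|_{M\times M}\big]\longrightarrow\Delta_*\mathbb L_M .$$
The same applies to $P$.

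The two pullbacks of a universal family to the square of its moduli space are identified over the diagonal. Denoting them by subscripts $1,2$, set
$$\operatorname{At}(\mathcal E)=\lambda\,\xi(\mathcal E_1,\mathcal E_2)\in\mathbb H^1\big(\mathcal C(\mathcal E,\mathcal E)\otimes\mathbb L_M\big),$$
$$\operatorname{At}(I)=\lambda\,\xi(I_1,I_2)\in\operatorname{Ext}^1\big(I,I\otimes^{\mathbf L}\mathbb L_P\big).$$
By the projection formula, $\operatorname{At}(\mathcal E)$ is a morphism $\mathbb E_M\to\mathbb L_M$, and the trace-free part of $\operatorname{At}(I)$ is a morphism $\mathbb E_P\to\mathbb L_P$.

The latter is the obstruction theory of [PT, §2] and [HT, Theorem 4.1]. Indeed, the universal truncated Atiyah class is the coboundary $\mathcal O_\Delta\to\mathfrak d[1]$ followed by $\lambda$ [HT, Remark 2.4]. For $Y\times P$, its component along $\mathbb L_P$ is obtained by restricting functions from $(Y\times P)^2$ to $Y\times P\times P$. Applied to $I$, this component is $\operatorname{At}(I)$, up to an immaterial sign that depends on the order of the factors.

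**Equivariance.** All global complexes and chain maps in this paper are equivariant by construction. The difference classes are canonical, hence $T$-invariant. For a torus, equivariant hypercohomology is the invariant part of ordinary hypercohomology. So all morphisms and identities below hold equivariantly.

## 3. The moduli spaces agree

In §§3–4 we take $W=\mathcal O_X$.

**Lemma 1.** *A stable ADHM sheaf over any base $S$, reduced or not, has $\phi=0$.*

*Proof.* We show by induction on $m$ that the function $\phi w\psi$ vanishes for every word $w$ of length $m$ in $\Phi_1,\Phi_2$. If $u,v$ are words of total length $m-2$, then
$$\phi u[\Phi_1,\Phi_2]v\psi=-(\phi u\psi)(\phi v\psi)=0.$$
So $\phi w\psi$ does not depend on the order of the letters of $w$. With $\Theta=\Phi_1+t\Phi_2$, equation (1) gives
$$\phi\,\Theta^m\psi=\operatorname{tr}(\Theta^m\psi\phi)=-\operatorname{tr}\big(\Theta^m[\Theta,\Phi_2]\big)=0 .$$
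The coefficient of $t^k$ on the left is $\binom mk\phi\,\Phi_1^{m-k}\Phi_2^k\,\psi$, which completes the induction.

Hence $\phi$ vanishes on the open subscheme where $\psi$ generates $E$. This subscheme contains the generic point of every fibre $X_s$, and therefore every associated point of $X\times S$. So $\phi=0$. ∎

**Proposition 2.** *The functor $\pi_*$ identifies the moduli functors $P(r,n)$ and $M(r,n+r(g-1))$.*

*Proof.* The map $Y\setminus D\to X$ is affine. So $\pi_*$ is an exact equivalence, compatible with base change, from quasi-coherent sheaves $Q$ on $(Y\setminus D)\times S$ to quasi-coherent sheaves $E$ on $X\times S$ with commuting operators $\Phi_1,\Phi_2$. Here $\Phi_i$ is multiplication by $x_i$. Sections $\rho$ of $Q$ correspond to sections $\psi$ of $E$. By Lemma 1, it remains to match the conditions on the two sides.

* $E$ is coherent if and only if $Q$ is coherent with support finite over $X\times S$. Since finite means proper and affine, this says that the support is closed in $Y\times S$.
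* $Q$ is flat over $S$ if and only if $E$ is.
* The torsion subsheaf of $E_s$ is $\Phi$-invariant, so it corresponds to the largest zero-dimensional subsheaf of $Q_s$. Thus $Q_s$ is pure of dimension one if and only if $E_s$ is a nonzero vector bundle. A flat family of vector bundles is a vector bundle.
* The image of $\rho_s$ corresponds to the subsheaf generated by $\psi_s$ under $\Phi$. So $\rho_s$ has cokernel of finite length if and only if $\psi_s$ generates at the generic point.
* A curve class on $Y$ is determined by its pushforward to $X$ and its intersection with $D$. So $Q_s$ has class $\operatorname{rk}E$ times the zero section. Finally, $\chi(Q_s)=\chi(E_s)=e+r(1-g)$. ∎

## 4. The obstruction theories agree

Let $\mathcal E$ be a stable ADHM sheaf over $S$, with corresponding complex $I=[\mathcal O\to Q]$. Put $y_i=\Phi_i-x_i$. On $Y\times S$, define a complex in degrees $-1,0,1$:
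$$B=\big[\,E\otimes L(-D)\xrightarrow{\ a\ }(E\otimes V)\oplus\mathcal O\xrightarrow{\ b\ }E(D)\,\big],$$
$$a(u)=(y_2u,\,-y_1u,\,0),\qquad b(u_1,u_2,f)=y_1u_1+y_2u_2+\psi f .$$
Let $\sigma:B^0\to\mathcal O$ be the projection, and let $\mathrm{ev}:B^1\to Q(D)=Q$ be the evaluation map.

**Lemma 3.** *The map $(\sigma,\mathrm{ev}):B\to I$ is a quasi-isomorphism.*

*Proof.* It is a chain map, because $\mathrm{ev}\circ y_i=0$ and $\mathrm{ev}\circ\psi=\rho$. Removing $\mathcal O$ from both complexes, we must show that the Koszul complex of $y_1,y_2$ resolves $Q$.

Away from $D$, the pullback of $E$ is $E[x_1,x_2]$. By comparing leading terms, this equals $\bigoplus_{k,l}y_1^ky_2^lE$. So the Koszul complex resolves $E$ with $x_i$ acting as $\Phi_i$, and this module is $Q$.

On $D$, the map $y_i$ restricts to the section $-x_i$ of $\mathcal O(D)|_D$, and these two sections have no common zero. So near each point of $D$ one of the $y_i$ is invertible, and the Koszul complex is exact there. ∎

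The next proposition is the heart of the proof.

**Proposition 4.** *Let $\mathcal E,\mathcal E'$ be stable ADHM sheaves over $S$, with complexes $I,I'$.*

*(a) There is an equality of complexes*
$$\pi_*\mathcal Hom\big(B,I'(-D)\big)=\mathcal C(\mathcal E,\mathcal E'),$$
*and this complex computes $R\pi_*R\mathcal Hom(I,I'(-D))$. So the inclusion $I'(-D)\subset I'$ gives a map*
$$j:\mathcal C(\mathcal E,\mathcal E')\to R\pi_*R\mathcal Hom(I,I'),$$
*and $j$ commutes with base change.*

*(b) If $\mathcal E$ and $\mathcal E'$ are identified over $S_0\subset S$, then $j\,\xi(\mathcal E,\mathcal E')=\xi(I,I')$.*

*(c) If $\mathcal E=\mathcal E'$, then $j$ followed by the projection to $R\pi_*R\mathcal Hom(I,I)_0$ is an isomorphism.*

*Proof.* (a) Every term of $\mathcal Hom(B,I'(-D))$ and of $\mathcal Hom(B,I')$ is a sum of sheaves $F\otimes Q'$ and $F(kD)$, where $F$ is a vector bundle on $X\times S$ and $k\ge-2$. These sheaves have no higher direct images under the $\mathbb P^2$-bundle $\pi$. Their direct images are vector bundles and commute with base change. So $R\pi_*$ can be computed termwise, and $j$ is an inclusion of complexes of vector bundles.

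We have $I'(-D)=[\mathcal O(-D)\to Q']$ and $\pi_*\mathcal O(-D)=\pi_*\mathcal O(-2D)=0$. The direct images are therefore as follows.

| | maps to $\mathcal O(-D)$ | maps to $Q'$ |
|---|---|---|
| from $B^{1}$ | $0$ | $\alpha\in\mathcal Hom(E,E')$ |
| from $B^{0}$ | $0$ | $(\beta,\delta)\in\mathcal Hom(E\otimes V,E')\oplus\mathcal Hom(\mathcal O,E')$ |
| from $B^{-1}$ | $\gamma\in\mathcal Hom(E\otimes L,\mathcal O)$ | $\mathcal Hom(E\otimes L,E')$ |

These are the terms of $\mathcal C(\mathcal E,\mathcal E')$, in the correct degrees. The differential of the Hom complex is $dh=\rho'h-(-1)^{\deg h}h\,d_B$, and $x_i$ acts on $Q'$ as $\Phi_i'$. Hence
$$\begin{aligned}
d\alpha&=-\alpha b=(\Phi'\alpha-\alpha\Phi,\ 0,\ -\alpha\psi),\\
d(\beta,\gamma,\delta)&=(\beta,\delta)\,a+\rho'\gamma=\beta_1\Phi_2-\Phi_2'\beta_1-\beta_2\Phi_1+\Phi_1'\beta_2+\psi'\gamma .
\end{aligned}$$
This is (2), since $\phi=\phi'=0$.

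(b) Under (a), the map $\mathrm{ev}$ corresponds to $\alpha=1_E$. So by Lemma 3, the sections $\sigma+\tau_\mu$ of $\pi_*\mathcal Hom(B,I')$ are local lifts of the identification of $I$ with $I'$ over $S_0$. The coboundary $\xi(I,I')$ is therefore represented by
$$(\tau_\nu-\tau_\mu,\ d\tau_\mu+d\sigma).$$
Since $\sigma a=0$, we have $d\sigma=\rho'\sigma=(0,0,\psi')$. Thus $d\tau_\mu+d\sigma=c(\tau_\mu)$, and this is the cocycle defining $\xi(\mathcal E,\mathcal E')$.

(c) The complex $I$ has rank one, so the trace gives a splitting
$$R\mathcal Hom(I,I(-D))=\mathcal O(-D)\oplus R\mathcal Hom(I,I)_0(-D).$$
The first summand is killed by $R\pi_*$. The second is acyclic near $D$, where $I=\mathcal O$, so it maps isomorphically to $R\mathcal Hom(I,I)_0$. ∎

**Proof of Theorem B.** Identify $P$ with $M$ by Proposition 2. Apply (b) to the diagonal in $S=M\times M$, and then apply $\lambda$. This gives $j\operatorname{At}(\mathcal E)=\operatorname{At}(I)$. So the isomorphism in (c) carries $\operatorname{At}(\mathcal E)$ to the trace-free part of $\operatorname{At}(I)$. Apply $Rp_*$ and dualise. ∎

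## 5. Proof of Theorem A

Now $W$ is arbitrary.

**Step 1: the moduli scheme.** Put $K=\bigoplus_{0\le k<r}W\otimes V^{\otimes k}$. Applying the words of length less than $r$ to $\psi$ gives a map $w_{\mathcal E}:K\to E$. At any point, the spans of the words of length at most $k$ increase strictly with $k$ until they stabilise. So $\psi$ generates at a point if and only if $w_{\mathcal E}$ is surjective there.

It follows that $\mathcal E$ is stable if and only if $w_{\mathcal E}^\vee:E^\vee\to K^\vee$ is injective on every fibre $X_s$. Equivalently, $w_{\mathcal E}^\vee$ is injective with $S$-flat cokernel. This means that it is an $S$-point of Grothendieck's projective scheme $\mathrm{Quot}$ of subsheaves of $K^\vee$ of rank $r$ and degree $-e$.

Let $w:K\to E$ be the dual of the universal inclusion on $X\times\mathrm{Quot}$. For any vector bundle $F$ on $X\times\mathrm{Quot}$, Serre duality shows that the functor $(S\to\mathrm{Quot})\mapsto H^0(X\times S,F)$ is represented by
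$$\operatorname{Spec}\operatorname{Sym}R^1p_*(F^\vee\otimes\omega_X).$$
So the triples $(\Phi,\phi,\psi)$ form a scheme that is affine and of finite type over $\mathrm{Quot}$. For the same reason, the equations (1) and $w_{\mathcal E}=w$ cut out a closed subscheme. This subscheme is the fine moduli space $M$.

Grothendieck's ample line bundle on $\mathrm{Quot}$ is $T$-linearised, and its pullback under the affine map $M\to\mathrm{Quot}$ is ample. Hence $M$ is quasi-projective, and it has an equivariant closed embedding in an open subset of a projective space.

**Step 2: perfectness.** Let $\mathcal E$ be a closed point of $M$, and put $\mathcal C=\mathcal C(\mathcal E,\mathcal E)$. At the generic point of $X$, stability forces any endomorphism that commutes with $\Phi_1,\Phi_2$ and kills the image of $\psi$ to vanish.

This shows that $h^0(\mathcal C)=0$. It also shows that $h^2(\mathcal C)$ is torsion. Indeed, if an endomorphism $\eta$ of the generic fibre satisfies $\operatorname{tr}(\eta\cdot d(\beta,\gamma,\delta))=0$ for all $\beta,\gamma,\delta$, then $[\eta,\Phi_i]=0$ and $\eta\psi=0$, so $\eta=0$.

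Since $X$ is a curve, $\mathbb H^i(X,\mathcal C)=0$ for $i\ne1,2$. By cohomology and base change, $\mathbb E_M$ is perfect of amplitude $[-1,0]$. As $M$ has a linearised ample line bundle, $\mathbb E_M$ is represented by a two-term complex of equivariant vector bundles.

**Step 3: reduction to extensions.** Let $U=\operatorname{Spec}R\subset M$ be an affine open set, $\mathcal E$ the universal family over $U$, and $N$ a finite $R$-module. It suffices to prove that
$$\operatorname{Ext}^i_U(\mathbb L_M,N)\to\operatorname{Ext}^i_U(\mathbb E_M,N)=\mathbb H^{i+1}\big(\mathcal C(\mathcal E,\mathcal E)\otimes N\big)\tag{4}$$
is bijective for $i=0$ and injective for $i=1$. For then the cone of $\mathbb E_M\to\mathbb L_M$ has no nonzero map over $U$ to any $N$ or $N[1]$, so it has no cohomology in degrees $0,-1$.

We view sheaves on $X\times U$ as $R\otimes\mathcal O_X$-modules on $X$. A *representation* $\mathcal F$ is defined like an ADHM sheaf, but with arbitrary quasi-coherent modules $F,F_\infty$ in place of $E$ and $R\otimes W$. Formulas (2) still define a complex $\mathcal C(\mathcal E,\mathcal F)$, in which $\gamma$ now takes values in $F_\infty$.

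A *framed extension* is an exact sequence of representations
$$0\to\mathcal F\to\mathcal G\to\mathcal E\to0$$
together with a splitting $R\otimes W\to G_\infty$. We write $z\mapsto\bar z$ for the projection $\mathcal G\to\mathcal E$.

Framed extensions are classified by $\mathbb H^1(\mathcal C(\mathcal E,\mathcal F))$, naturally in $\mathcal F$. To see this, choose splittings $\tau_\mu:E\to G$ over an affine cover of $X$. The structure maps of $\mathcal G$ become block triangular, and their off-diagonal blocks form sections $c_\mu$ of $\mathcal C^1$. Equation (1) for $\mathcal G$ says exactly that $dc_\mu=0$, and changing $\tau_\mu$ by $\alpha$ changes $c_\mu$ by $d\alpha$. So $(\tau_\nu-\tau_\mu,\,c_\mu)$ is a cocycle, well defined up to coboundaries. Conversely, any cocycle glues local copies of $F\oplus E$ into a framed extension.

For an $R\otimes_{\mathbb C}R$-module $N'$ we have $\mathcal C(\mathcal E_1,\mathcal E_2)\otimes N'=\mathcal C(\mathcal E,N'\otimes_R\mathcal E)$, where $R$ acts on $N'\otimes_R\mathcal E$ from the left. Comparing cocycles shows that $\xi=\xi(\mathcal E_1,\mathcal E_2)$ classifies
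$$0\to\mathfrak d_R\otimes_R\mathcal E\to R\otimes_{\mathbb C}\mathcal E\to\mathcal E\to0,\tag{5}$$
framed by $v\mapsto1\otimes v$ for $v\in W$.

**Step 4: the case $i=0$.** A map $\mathbb L_M\to N$ is a derivation $\theta:R\to N$. Its image under (4) is the pushout of (5) along $\hat f\mapsto\theta f$. This pushout is the base change of $\mathcal E$ along the ring map $R\to R\oplus N$, $f\mapsto f+\theta f$.

Framed extensions of $\mathcal E$ by $N\otimes_R\mathcal E$ are the same as deformations of $\mathcal E$ over $R\oplus N$: an element $f\in N$ acts by $z\mapsto f\otimes\bar z$. Since $M$ is a fine moduli space, each deformation comes from a unique $\theta$. So (4) is bijective.

**Step 5: the case $i=1$.** The group $\operatorname{Ext}^1_U(\mathbb L_M,N)$ classifies square-zero extensions of $\mathbb C$-algebras
$$0\to N\to R'\to R\to0,$$
obtained by pushing out $\mathcal O_A/J^2$ along maps $J/J^2\to N$. Write
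$$0\to N\to\mathfrak d'\to\mathfrak d_R\to0$$
for sequence (3) of such an extension. By naturality of (3), the map (4) sends the class of $R'$ to the coboundary of $\xi$ for this sequence, up to sign. Suppose this coboundary vanishes. We must show that $R'\to R$ splits.

The class $\xi$ lifts to $\mathbb H^1(\mathcal C(\mathcal E,\mathfrak d'\otimes_R\mathcal E))$. So there is a framed extension
$$0\to\mathfrak d'\otimes_R\mathcal E\to\mathcal G\to\mathcal E\to0$$
whose quotient by $N\otimes_R\mathcal E$ is (5). For $f\in R'$ with image $\bar f\in R$, and $z\in\mathcal G$, put
$$f*z=\bar f z+\hat f\otimes\bar z .$$
The Leibniz rule $\widehat{fh}=f\hat h+\hat fh$ makes this an action of $R'$. It commutes with $\mathcal O_X$ and with $\Phi,\phi,\psi$.

On the quotient $R\otimes_{\mathbb C}\mathcal E$, we have $f*(1\otimes u)=1\otimes\bar fu$. So the preimage $\mathcal E'\subset\mathcal G$ of $1\otimes\mathcal E$ is a representation over $R'$. It fits into an exact sequence
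$$0\to N\otimes_R\mathcal E\to\mathcal E'\to\mathcal E\to0,$$
and $f\in N$ acts on it by $z\mapsto f\otimes\bar z$.

By the local flatness criterion, $E'$ and $E'_\infty$ are vector bundles on $X\times\operatorname{Spec}R'$ lifting $E$ and $R\otimes W$. The framing of $\mathcal G$ sends $W$ into $E'_\infty$. The induced map $R'\otimes W\to E'_\infty$ is an isomorphism modulo $N$, hence an isomorphism.

Thus $\mathcal E'$ is a stable ADHM sheaf over $R'$ extending $\mathcal E$. Its classifying map $\operatorname{Spec}R'\to U$ splits $R'\to R$. ∎

## 6. The original formulation

**Tangent-obstruction theories.** Diaconescu states his theorems in the language of Li and Tian. On an affine chart, his tangent and obstruction modules are $\mathbb H^i(\mathcal C(\mathcal E,\mathcal E)\otimes N)$ and $\operatorname{Ext}^i(I,I\otimes N)_0$, for $i=1,2$. These are the cohomology modules of $\mathbb E_M^\vee\otimes N$ and $\mathbb E_P^\vee\otimes N$.

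By [BF, Theorem 4.5], an obstruction theory assigns to each square-zero lifting problem a functorial class, which vanishes exactly when a lift exists. So Theorem A gives a perfect tangent-obstruction theory. Theorem B identifies the two-term complexes, the obstruction sheaves and the obstruction classes on the two sides, compatibly with base change. These are the compatibilities required in [D, §7.4].

The obstruction classes are also the ones Diaconescu uses. He considers nilpotent extensions $R''\to R'\to R$ of $R$-algebras, with augmentation ideals $\mathfrak m'',\mathfrak m'$, such that $N=\ker(R''\to R')$ is killed by $\mathfrak m''$. Given a family over $R'$, he takes the difference class between the constant family and the given one. He then takes its coboundary for
$$0\to N\to\mathfrak m''\to\mathfrak m'\to0.\tag{6}$$
Our class, as in Step 5, is the coboundary of the difference class over $R'\otimes_{\mathbb C}R'$ for sequence (3) of $R''\to R'$. Consider the ring map $f\otimes h\mapsto\bar fh$, where $\bar f$ is the image of $f$ in $R$. It carries our difference class to his, and it maps (3) to (6) by the identity on $N$. So the classes agree, up to a universal sign, both for ADHM sheaves and for pairs.

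**Partition functions.** Suppose $T$ contains the group $\mathbb C^*$ that scales $V$ and acts trivially on $W$, as the tori of [D] do. We check that $M^T$ is projective.

At a fixed point, $E$ is graded so that $\psi$ lands in degree $0$, $\Phi$ has degree $1$, and $\phi$ vanishes outside degree $-2$. By stability, the degrees that occur lie in $[0,r-1]$. So $\phi=0$, and all words of length $r$ vanish.

Let $V$ act on $K$ by appending letters, with words of length $r$ set to zero. Consider the locus in $\mathrm{Quot}$ where $E^\vee\subset K^\vee$ is preserved by the transposed operators and the induced operators commute. It is closed, hence projective. It maps to $M$, and its image contains $M^T$. So $M^T$ is projective.

Equivariant integrals are therefore defined by virtual localisation [GP]. For $W=\mathcal O_X$, Theorem B gives [D, Corollary 1.10]:
$$\sum_nq^n\int_{[P(r,n)]^{\mathrm{vir}}}1\;=\;q^{-r(g-1)}\sum_eq^e\int_{[M(r,e)]^{\mathrm{vir}}}1 .$$

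**Two points of wording in [D].**

1. Our definition of admissibility is that of [D, Remark 6.3], which is the one used in his proof. In [D, Definition 6.2] it is phrased as flatness of $Q$ over $X$, but disjointness from $D$ has to be imposed. For $V=\mathcal O^2$, the sheaf $\mathcal O_{X\times\{y\}}$ is flat over $X$ for every $y\in\mathbb P^2$, whereas $M(1,0)=\mathbb A^2$.

2. Theorem 1.3 of [D] is worded for any torus action on $M$ that preserves a polarisation. Its proof needs the universal family to be equivariant, as it is for the actions considered here. For a wholly arbitrary polarised action, the bare existence of an equivariant perfect obstruction theory is immediate. Embed $M$ equivariantly in a smooth $A$, choose an equivariant vector bundle $F$ surjecting onto $J/J^2$, and take $[F\to\Omega_A|_M]\to\mathbb L_M$.

## References

Numbering in [D] and [HT] follows the arXiv versions.

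[BF] K. Behrend, B. Fantechi, *The intrinsic normal cone*, Invent. Math. 128 (1997), 45–88.

[BNR] A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. Reine Angew. Math. 398 (1989), 169–179.

[CKM] I. Ciocan-Fontanine, B. Kim, D. Maulik, *Stable quasimaps to GIT quotients*, J. Geom. Phys. 75 (2014), 17–47.

[D] D.-E. Diaconescu, *Moduli of ADHM sheaves and local Donaldson–Thomas theory*, arXiv:0801.0820.

[DP] D.-E. Diaconescu, N. Piazzalunga, *Coulomb branch localization, quasimaps, and surface counting in Calabi–Yau fourfolds*, arXiv:2508.11512.

[GK] P. Gothen, A. King, *Homological algebra of twisted quiver bundles*, J. London Math. Soc. 71 (2005), 85–99.

[GP] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999), 487–518.

[HT] D. Huybrechts, R. P. Thomas, *Deformation-obstruction theory for complexes via Atiyah and Kodaira–Spencer classes*, Math. Ann. 346 (2010), 545–569; arXiv:0805.3527.

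[I] L. Illusie, *Complexe cotangent et déformations I*, Lecture Notes in Math. 239, Springer, 1971.

[K] B. Kim, *Stable quasimaps to holomorphic symplectic quotients*, Adv. Stud. Pure Math. 71 (2016), 139–160.

[L] H. Liu, *Quasimaps and stable pairs*, arXiv:2006.14695.

[Na] H. Nakajima, *Lectures on Hilbert schemes of points on surfaces*, Amer. Math. Soc., 1999.

[Ne] D. Nesterov, *Quasimaps to moduli spaces of sheaves*, Forum Math. Pi 13 (2025), e12.

[O] A. Okounkov, *Lectures on K-theoretic computations in enumerative geometry*, arXiv:1512.07363.

[PT] R. Pandharipande, R. P. Thomas, *Curve counting via stable pairs in the derived category*, Invent. Math. 178 (2009), 407–447.

[S] A. Schmitt, *Geometric invariant theory and decorated principal bundles*, European Math. Soc., 2008.
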